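# A short proof of temperature chaos in spherical mixed $p$-spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Panchenko proved chaos in temperature for two classes of spherical spin glasses: pure even models with a vanishing perturbation, and generic even models with uncoupled Parisi measures. We prove both theorems by one elementary argument. A Gaussian integration by parts and a telescoping sum show that the absolute overlap between two temperatures lies in the support of both Parisi measures. A calculus lemma shows that these supports meet only at zero. The argument also extends the admissible size $N^{-a}$ of the perturbation from $a<1/4$ to the optimal range $a<1/2$.

## 1. Introduction

### The models

Let $\nu_N$ be the uniform probability measure on the sphere of radius $\sqrt N$ in $\mathbb R^N$, and let $R(\sigma,\sigma')=N^{-1}\sum_i\sigma_i\sigma_i'$. The pure $p$-spin Hamiltonians $H_p$ are independent centered Gaussian fields on this sphere with covariance $NR(\sigma,\sigma')^p$. We consider
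$$H=\sum_{p\in I}\gamma_pH_p,$$
where $I$ is a set of positive even integers and, without loss of generality, $\gamma_p>0$. There are two cases.

* **(P) Perturbed pure model.** Here $H=H_{p_0}+\varepsilon_NH_{p_1}$, with $p_0\ge4$, $p_1\ne p_0$, $\varepsilon_N\to0$ and $\sqrt N\varepsilon_N\to\infty$. Put $\xi(s)=s^{p_0}$.
* **(G) Generic model.** The $\gamma_p$ do not depend on $N$, $\sum2^p\gamma_p^2<\infty$, and the constants and the powers $s^p$, $p\in I$, span a dense subspace of $C[0,1]$. Put $\xi(s)=\sum\gamma_p^2s^p$.

The Gibbs measure at inverse temperature $\beta>0$ is $G_\beta=Z^{-1}e^{\beta H}\nu_N$. Given $\beta_1,\beta_2>0$, draw independent replicas $\tau^1,\tau^2,\dots$ from $G_{\beta_1}$ and $\rho^1,\rho^2,\dots$ from $G_{\beta_2}$, and write $\langle\cdot\rangle$ for the average over replicas. *Chaos in temperature* means that $\mathbb E\langle|R(\tau^1,\rho^1)|\rangle\to0$.

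For a probability measure $\mu$ supported in $[0,\hat s]$ for some $\hat s<1$, put $\alpha(s)=\mu([0,s])$, $\hat\alpha(s)=\int_s^1\alpha$ and
$$\mathcal P(\mu)=\frac12\Big(\beta^2\int_0^1\xi'\alpha\,ds+\int_0^{\hat s}\frac{ds}{\hat\alpha(s)}+\log(1-\hat s)\Big).$$
We use the Crisanti–Sommers formula [T, C] and its first-order condition [T, Proposition 2.1].

> **(CS)** $N^{-1}\mathbb E\log Z\to\min\mathcal P$. The minimizer $\mu$, called the Parisi measure, is unique. Every point of its support $S$ maximizes over $[0,1)$ the function
> $$g(s)=\xi(s)-\int_0^s\frac{s-r}{\Phi(r)^2}\,dr,\qquad\text{where }\Phi=\beta\hat\alpha .$$

By Jensen's inequality, the perturbation in (P) changes $\mathbb E\log Z$ by $O(N\varepsilon_N^2)=o(N)$. So (CS) applies to both models. A subscript $j$ on $\mu,\alpha,S,\Phi,g$ refers to $\beta=\beta_j$.

### Previous results

Put $c_j=\min S_j$ and $q_0=\inf\{t:\beta_1\mu_1([0,t))\ne\beta_2\mu_2([0,t))\}$. Chen and Panchenko [CP17, Theorems 1 and 2] proved chaos for $\beta_1\ne\beta_2$ in the following two cases.

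1. Model (P) with $\varepsilon_N=\kappa_NN^{-a}$, for $0<a<1/4$ and a suitably chosen sequence $\kappa_N\in[1,2]$.
2. Model (G), provided that
$$q_0\le\max(c_1,c_2)\quad\text{and}\quad\min(c_1,c_2)=0.\tag{U}$$

The first result contrasts with Subag's theorem [S17] that the unperturbed pure model is not chaotic at low temperature.

Their proof of the first result combines the two-temperature overlap theorem of Panchenko and Talagrand [PT, Theorem 4], a Dovbysh–Sudakov representation for pairs of systems, coupled Ghirlanda–Guerra identities, and the argument of [CP13]. Their proof of the second invokes Sections 2–6 of [P16]. Those sections extend Panchenko's proof of ultrametricity [P13] to two systems, through an invariance principle, duplication of replicas and joint clustering.

I know of no other proof of either theorem. Later work proves chaos in other settings. Ben Arous, Subag and Zeitouni [BSZ] treat a class of spherical mixtures at low temperature by counting critical points. Aronow and Lopatto [AL] treat Ising models, including the Sherrington–Kirkpatrick model.

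### What is new

**Theorem.** *In both models, for all $\beta_1,\beta_2>0$,*
$$\mathbb E\big\langle\operatorname{dist}\big(|R(\tau^1,\rho^1)|,\,S_1\cap S_2\big)\big\rangle\to0.\tag{1}$$
*If $\beta_1\neq\beta_2$, then $S_1\cap S_2=\{0\}$ in model (P), and also in model (G) under (U). In these cases chaos in temperature holds.*

This contains both theorems of [CP17]. It strengthens the first to every $0<a<1/2$ and every sequence $\kappa_N\in[1,2]$. Section 5 shows that the exponent $1/2$ cannot be improved.

The main contribution is the proof in Section 4. It uses no ultrametricity, invariance principle, representation theorem or two-temperature free energy bound. The two systems interact only through one integration by parts, applied to a function that vanishes on the support of one Parisi measure.

Sections 2 and 3 and the Appendix are preparatory. They mostly reprove known facts, so that we quote only two results from spin glass theory. One is (CS). The other, needed only for (P), is the Guerra–Talagrand bound stated in the Appendix. Both are also needed for [CP17]. We use both at a single temperature, and both hold for the unperturbed pure model, where chaos fails.

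The idea of cancelling the same-temperature terms to obtain a square, and then using nearly orthogonal replicas, comes from [CP13]. There the cancellation comes from non-proportional coefficients in the two systems, which excludes a change of temperature alone. Here it comes from the support of the Parisi measure.

## 2. The supports of the Parisi measures

**Lemma 1.**

(a) *We have $0\in S$. Hence $g\le0$ on $[0,1)$, and $g=g'=0$ on $S$.*

(b) *If $0<q\in S_1\cap S_2$, then $\Phi_1=\Phi_2$ on $[0,q]$.*

(c) *In model (P), $g'$ has at most three zeros in $[0,1)$, and $S$ has at most two points.*

The arguments for (a) and (c) follow [CP17, Proposition 1] and [T, Proposition 2.2]. Part (b) is closely related to Subag's description [S24] of $\beta\mu$ on $[0,q)$ by a ground state problem. We prove it directly.

*Proof.* We have $g(0)=g'(0)=0$ and $g''=\xi''-\Phi^{-2}$. By (CS), $g'=0$ on $S$.

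(a) Suppose $c=\min S>0$. Then $\Phi$ is constant on $[0,c]$. Since $\xi$ has a term of degree at least $4$, $g'$ is strictly convex there. It vanishes at $0$ and $c$, so it is negative in between. Thus $g(c)<g(0)$, contradicting (CS).

(b) The function $g_1-g_2$ and its derivative vanish at $0$ and at $q$. Also $\Phi_j''=-\beta_j\mu_j$ on $(0,q)$, and $g_j=0$ on $S_j$. Integrating by parts twice gives
$$\int_0^q(g_1-g_2)''(\Phi_1-\Phi_2)\,ds=\beta_1\int_{(0,q)}g_2\,d\mu_1+\beta_2\int_{(0,q)}g_1\,d\mu_2\le0.$$
The integrand on the left is $(\Phi_2^{-2}-\Phi_1^{-2})(\Phi_1-\Phi_2)$. It is continuous, and positive wherever $\Phi_1\ne\Phi_2$. Hence $\Phi_1=\Phi_2$ on $[0,q]$.

(c) On $(0,1)$, $g''$ has the same zeros as the strictly concave function $\Phi-(\xi'')^{-1/2}$, so it has at most two. By Rolle's theorem, $g'$ has at most three zeros in $[0,1)$. Three points in $S$ would give five zeros, by (a) and Rolle's theorem. ∎

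**Proof of the second assertion of the Theorem.** Let $\beta_1\ne\beta_2$, and suppose that $0<q\in S_1\cap S_2$.

In model (P), part (c) gives $S_1=S_2=\{0,q\}$. Then $\Phi_j(q)=\beta_j(1-q)$, which contradicts (b).

In model (G), taking left derivatives in (b) gives $\beta_1\mu_1([0,t))=\beta_2\mu_2([0,t))$ for $t\le q$. So $q_0\ge q>0$. Since $c_1=c_2=0$ by (a), this contradicts (U). ∎

It remains to prove (1).

## 3. Facts about one temperature

In this section $\sigma^1,\sigma^2,\dots$ are replicas from a single $G_\beta$, and $R_{ij}=R(\sigma^i,\sigma^j)$. Laws are taken under $\mathbb E\langle\cdot\rangle$.

**Lemma 2.**

(a) *The law of $|R_{12}|$ converges to $\mu$.*

(b) *For every $p\in I$, $\ \mathbb E\langle|H_p(\sigma^1)-H_p(\sigma^2)|\rangle=o(N\gamma_p)$.*

(c) *Every subsequential limit in law of $(R_{ij})$ satisfies the Ghirlanda–Guerra identities: for $i\le n$, bounded measurable $f$ of the overlaps of the first $n$ replicas, and bounded measurable even $\psi$,*
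$$n\,\mathbb E\big[f\psi(R_{i,n+1})\big]=\mathbb Ef\int\psi\,d\mu+\sum_{j\le n,\,j\ne i}\mathbb E\big[f\psi(R_{ij})\big].\tag{2}$$

Apart from (b) for the vanishing term in (P), this is standard [GG, T, PT, P10].

*Proof.* Fix $p\in I$ and put $x=\beta\gamma_p$. Let $\Theta(y)$ be $\log Z$ with the coefficient $x$ of $H_p$ in the exponent replaced by $y$. This function is convex, and Gaussian integration by parts gives
$$\mathbb E\Theta'(y)=Ny\big(1-\mathbb E\langle R_{12}^p\rangle_y\big).\tag{3}$$
For $h>0$ and any $c$ not depending on $\sigma$, Jensen's inequality gives
$$h\langle|H_p-c|\rangle\le\log\sum_\pm\big\langle e^{\pm h(H_p-c)}\big\rangle\le\log2+\sum_\pm\big|\Theta(x\pm h)-\Theta(x)\mp hc\big|.\tag{4}$$

*Degrees with $\gamma_p$ independent of $N$.* The Gaussian Poincaré inequality gives $\operatorname{Var}\Theta(y)=O(N)$. So by (CS), $\Theta(y)/N$ converges in $L^1$ to a convex function $\Lambda(y)$. Using $\mu$ as a trial measure in (CS),
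$$\Lambda(y)\le\Lambda(x)+\tfrac12(y^2-x^2)\Big(1-\int s^pd\mu\Big).$$
Hence $\Lambda$ is differentiable at $x$, with $\Lambda'(x)=x(1-\int s^pd\mu)$. By convexity $\mathbb E\Theta'(x)/N\to\Lambda'(x)$, and (3) gives
$$\mathbb E\langle R_{12}^p\rangle\to\int s^pd\mu.\tag{5}$$
Take $c=N\Lambda'(x)$ in (4), divide by $hN$, and let $N\to\infty$ and then $h\to0$. This gives $\mathbb E\langle|H_p/N-\Lambda'(x)|\rangle\to0$, which implies (b). Inserting it in the integration by parts formula
$$\mathbb E\langle fH_p(\sigma^i)\rangle=Nx\,\mathbb E\Big\langle f\Big(\sum_{j\le n}R_{ij}^p-nR_{i,n+1}^p\Big)\Big\rangle$$
gives (2) for $\psi(s)=s^p$, first for continuous and hence for bounded measurable $f$. For constant $\psi$, (2) is trivial. By density, the lemma follows in model (G).

*Parts (a) and (c) in model (P).* Every limit law of $|R_{12}|$ is carried by $S$. This follows from (5) if $S=\{0\}$, and from the Appendix if $S=\{0,q\}$. On $S$, every function is a linear combination of $1$ and $s^{p_0}$. So (a) and (c) follow from the case $p=p_0$ above. So far we have used only $\varepsilon_N\to0$.

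*Part (b) for $p=p_1$.* Fix $\delta\in(0,1)$ and put $h=\delta x$. Part (a) applies to the perturbations $(1\pm\delta)\varepsilon_N$, so (3) gives
$$\mathbb E\big[\Theta'(x+h)-\Theta'(x-h)\big]\le Nx\,(2\delta+o(1)).$$
Take $c=\Theta'(x)$ in (4). By convexity, the last sum in (4) is at most $h(\Theta'(x+h)-\Theta'(x-h))$. Therefore
$$\frac{\mathbb E\langle|H_p-c|\rangle}{Nx}\le\frac{\log2}{\delta Nx^2}+2\delta+o(1).$$
Since $Nx^2\to\infty$ and $\delta$ is arbitrary, (b) follows. ∎

## 4. Proof of (1)

Pass to any subsequence along which the array of all overlaps among the $\tau^i$ and $\rho^j$ converges in law. Denote the limiting entries by $\tau^i\cdot\tau^j$, $\tau^i\cdot\rho^j$ and $\rho^i\cdot\rho^j$. The limiting array is positive semidefinite with unit diagonal, so each realization is a Gram array of unit vectors. Its law is invariant under finite permutations of the $\tau$'s and, separately, of the $\rho$'s. By compactness, it suffices to show that $|\tau^1\cdot\rho^1|\in S_1\cap S_2$ almost surely.

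The next lemma could be deduced from ultrametricity [P13], but a telescoping sum is enough.

**Lemma 3.** *Almost surely, for any two replicas $v,v'$ of either kind,*
$$\inf_\ell\big(|v\cdot\rho^\ell|+|v'\cdot\rho^\ell|\big)=0.$$
*The same holds with $\tau^\ell$ in place of $\rho^\ell$.*

*Proof.* Fix $\eta>0$. Define a graph on $\mathbb N$ by joining distinct $i,j$, written $i\sim j$, when $|\rho^i\cdot\rho^j|\ge\eta$. By Lemma 1(a), $\zeta=\mu_2([0,\eta))>0$. We first show that almost surely no finite independent set is maximal.

Fix $k\ge1$. For $n>k$, let $\Omega_n$ be the event that $\{1,\dots,k\}$ is independent and that each of $k+1,\dots,n$ has a neighbor in it. These events decrease. Put
$$Y_j=\#\{i\le k:i\sim j\}-(1-\zeta),\qquad a_n=\mathbb E[Y_j;\Omega_n]\quad(k<j\le n).$$
By symmetry $a_n$ does not depend on $j$. Since $Y_j\ge\zeta$ on $\Omega_n$, we have $a_n\ge\zeta\,\mathbb P(\Omega_n)$. For each $i\le k$, identity (2) gives
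$$n\,\mathbb P(\Omega_n,\ i\sim n+1)=(1-\zeta)\mathbb P(\Omega_n)+\sum_{j=k+1}^n\mathbb P(\Omega_n,\ i\sim j).$$
Sum over $i\le k$ and subtract $n(1-\zeta)\mathbb P(\Omega_n)$ to get
$$n\,\mathbb E[Y_{n+1};\Omega_n]=(n-k)a_n.$$
Since $Y_{n+1}\ge-1$, we also have $\mathbb E[Y_{n+1};\Omega_n]\ge a_{n+1}-\mathbb P(\Omega_n\setminus\Omega_{n+1})$. Hence
$$\frac{k\zeta}{n}\,\mathbb P(\Omega_n)\le\frac kn\,a_n\le(a_n-a_{n+1})+\big(\mathbb P(\Omega_n)-\mathbb P(\Omega_{n+1})\big).$$
The right side has bounded partial sums, while $\sum1/n=\infty$. So $\mathbb P(\bigcap_n\Omega_n)=0$. This intersection is the event that $\{1,\dots,k\}$ is a maximal independent set. By symmetry, almost surely no finite independent set is maximal, so there are independent sets of every size.

Now take $\eta=1/k$ and an independent set $L$ of size $k$. For any unit vector $v$ and suitable signs,
$$\frac1k\sum_{\ell\in L}|v\cdot\rho^\ell|\le\Big\|\frac1k\sum_{\ell\in L}\pm\rho^\ell\Big\|\le\sqrt{2/k}.$$
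Add these bounds for $v$ and $v'$ and let $k\to\infty$. The proof for the $\tau$'s is the same. ∎

Let $W$ be the closed linear span of $\{s^p:p\in I\}$ in $C[-1,1]$. Its elements are even and vanish at $0$.

**Lemma 4.** *If $\phi\in W$ vanishes on $S_1$, or vanishes on $S_2$, then $\phi(\tau^1\cdot\rho^1)=0$ almost surely.*

*Proof.* By symmetry between the two systems, assume that $\phi$ vanishes on $S_1$. Let $f$ be a continuous function of the overlap of $\tau^1$ and $\rho^1$. For $p\in I$ and $i=1,2$, Gaussian integration by parts in the average over $(\tau^1,\tau^2,\rho^1)$ gives, at finite $N$,
$$\frac{\mathbb E\langle fH_p(\tau^i)\rangle}{N\gamma_p}=\beta_1\mathbb E\big\langle f\big(1+R(\tau^1,\tau^2)^p-2R(\tau^i,\tau^3)^p\big)\big\rangle+\beta_2\mathbb E\big\langle f\big(R(\tau^i,\rho^1)^p-R(\tau^i,\rho^2)^p\big)\big\rangle.$$
By Lemma 2(b), the left sides for $i=1$ and $i=2$ differ by $o(1)$. Write
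$$D\psi=\psi(\tau^1\cdot\rho^1)-\psi(\tau^1\cdot\rho^2)-\psi(\tau^2\cdot\rho^1)+\psi(\tau^2\cdot\rho^2).$$
Subtracting and passing to the limit, we obtain
$$\beta_2\,\mathbb E[f\,D\psi]=2\beta_1\,\mathbb E\big[f\,\big(\psi(\tau^1\cdot\tau^3)-\psi(\tau^2\cdot\tau^3)\big)\big]\tag{6}$$
for $\psi(s)=s^p$, $p\in I$. By linearity and continuity, (6) holds for all $\psi\in W$.

Take $\psi=\phi$ and $f=\phi(\tau^1\cdot\rho^1)$. The right side of (6) vanishes, because $|\tau^i\cdot\tau^3|\in S_1$ by Lemma 2(a). Moreover, $D\phi$ changes sign when $\tau^1,\tau^2$ are swapped, and when $\rho^1,\rho^2$ are swapped. Hence
$$\mathbb E(D\phi)^2=4\,\mathbb E[f\,D\phi]=0.$$
By symmetry, almost surely for all $k$ and $\ell$,
$$\phi(\tau^1\cdot\rho^1)=\phi(\tau^k\cdot\rho^1)+\phi(\tau^1\cdot\rho^\ell)-\phi(\tau^k\cdot\rho^\ell).$$
By Lemma 3, we can choose $k$ to make $|\tau^k\cdot\rho^1|$ arbitrarily small. We can then choose $\ell$ to make $|\tau^1\cdot\rho^\ell|$ and $|\tau^k\cdot\rho^\ell|$ arbitrarily small. Since $\phi$ is continuous and $\phi(0)=0$, the left side is zero. ∎

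To finish, it suffices to find, for $j=1,2$, a function $\phi_j\in W$ whose zero set in $[0,1]$ is exactly $S_j$.

* In model (G), $W$ contains every even continuous function that vanishes at $0$. Since $0\in S_j$, take $\phi_j(s)=\operatorname{dist}(|s|,S_j)$.
* In model (P), $S_j=\{0,q_j\}$ with $q_j\ge0$. Write $I=\{p,p'\}$ with $p<p'$, and take $\phi_j(s)=s^{p'}-q_j^{\,p'-p}s^p$.

Lemma 4 gives $|\tau^1\cdot\rho^1|\in S_1\cap S_2$ almost surely. This proves (1) and the Theorem. ∎

## 5. The exponent 1/2 is optimal

Suppose that $\sqrt N\varepsilon_N$ is bounded in (P). Let $\langle\cdot\rangle_0$ refer to the unperturbed model, and put $R=R(\tau^1,\rho^1)$ and $X=\varepsilon_N(\beta_1H_{p_1}(\tau^1)+\beta_2H_{p_1}(\rho^1))$. By Cauchy–Schwarz,
$$\langle|R|\rangle_0^2\le\langle R^2e^X\rangle_0\langle e^{-X}\rangle_0=\langle R^2\rangle\,\langle e^X\rangle_0\langle e^{-X}\rangle_0.$$
The Gaussian field $X$ is independent of $H_{p_0}$ and has bounded variance, so $\mathbb E[\langle e^X\rangle_0\langle e^{-X}\rangle_0]\le C$. A second application of Cauchy–Schwarz gives
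$$(\mathbb E\langle|R|\rangle_0)^2\le C\,\mathbb E\langle R^2\rangle.$$
By [S17], the left side does not tend to zero when $\beta_1,\beta_2$ are large. So chaos then fails in the perturbed model too.

## Appendix. The overlap of the pure model at one temperature

We used the following fact in Lemma 2.

*In model (P), assume only that $\varepsilon_N\to0$. If $\mu=m\delta_0+(1-m)\delta_q$ with $0<m<1$ and $q>0$, then every limit law of $|R_{12}|$ is carried by $\{0,q\}$.*

For $\varepsilon_N=0$, this is the equal-temperature case of [PT, Theorem 4]. It is noted in [CP17] that the proof is unaffected by the perturbation. For completeness, we derive it by the method of [T, PT].

Put $\chi=\beta^2\xi$ and $\vartheta(s)=s\chi'(s)-\chi(s)$, and let
$$F(u)=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\mathbb E\log\iint_{|R_{12}-u|\le\delta}e^{\beta H_{p_0}(\sigma^1)+\beta H_{p_0}(\sigma^2)}\,d\nu_N^{\otimes2}.$$
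It suffices to show that $F(u)<2\mathcal P(\mu)$ for $u\in(0,1]\setminus\{q\}$. Indeed, the perturbation changes the expected logarithm by $o(N)$, and both this logarithm and $\log Z$ have variance $O(N)$. So for small $\delta$, the Gibbs mass of $\{|R_{12}-u|\le\delta\}$ tends to zero in probability. The symmetry $\sigma\mapsto-\sigma$ and compactness then give the fact.

> **Guerra–Talagrand bound** [PT, (2.21)]. Let $0<m_1<\dots<m_k=1$. Let $Q_1=0,Q_2,\dots,Q_{k+1}=\left(\begin{smallmatrix}1&u\\u&1\end{smallmatrix}\right)$ be symmetric matrices such that each $\Delta_l=\chi'(Q_{l+1})-\chi'(Q_l)$ is positive semidefinite, where functions act entrywise. Let $A_{k+1}=A$ be symmetric, put $A_l=A_{l+1}-m_l\Delta_l$, and suppose that $A_1$ is positive definite. Then, with $\operatorname{Sum}$ denoting the sum of all entries,
> $$2F(u)\le\operatorname{tr}(AQ_{k+1})-2-\log\det A+\sum_{l=1}^k\Big(\frac1{m_l}\log\frac{\det A_{l+1}}{\det A_l}-m_l\operatorname{Sum}\big(\vartheta(Q_{l+1})-\vartheta(Q_l)\big)\Big).$$

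**Two auxiliary functions.** Put $d=\hat\alpha(0)=1-q+mq$ and
$$B(s)=\frac1d+\int_0^s\alpha\chi'',\qquad b=B(1),\qquad\Gamma(s)=s-\int_0^s\frac{\chi''}{B^2}.$$
Then $(B-1/\hat\alpha)'=\beta^2\alpha g''$ and $(1/B-\hat\alpha)'=\alpha\Gamma'$. The function $\alpha$ is constant on each side of $q$, and $g'(0)=g'(q)=0$. Integrating on each side therefore gives, in turn,
$$B-1/\hat\alpha=\beta^2\alpha g',\qquad B(q)=\frac1{1-q},\qquad1/B-\hat\alpha=\alpha\Gamma.$$
So $\Gamma(1)>0$, and $\Gamma$ has the same zeros as $g'$ in $[0,1)$. By Lemma 1 and Rolle's theorem, these are exactly $0$, $q$ and one point $w\in(0,q)$.

**Choice of parameters.** Take $k=3$, and let $Q_1,\dots,Q_4$ be the values of $\left(\begin{smallmatrix}s&s\wedge u\\s\wedge u&s\end{smallmatrix}\right)$ at $s=0,\ u\wedge q,\ u\vee q,\ 1$. For $(\lambda,t)$ near $(0,1)$, take
$$A=\begin{pmatrix}b&\lambda\\\lambda&b\end{pmatrix},\qquad(m_1,m_2,m_3)=\begin{cases}(tm/2,\ m,\ 1),&u<q,\\(tm/2,\ t/2,\ 1),&u>q.\end{cases}$$
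All the matrices have eigenvectors $(1,\pm1)$. At $(\lambda,t)=(0,1)$, the eigenvalues of $A_1$ are $B(0)$ and $B(u)$, which are positive. So these parameters are admissible. The bound reads $F(u)\le U(\lambda,t)$, where
$$\begin{aligned}U(\lambda,t)={}&b+\lambda u-1-\tfrac12\log(b^2-\lambda^2)+\int_u^1\Big(\frac{B(s)}{B(s)^2-\lambda^2}-s\alpha(s)\Big)\chi''(s)\,ds\\&+\int_0^u\Big(\frac1{tB(s)+(1-t)B(u)+\lambda}-ts\alpha(s)\Big)\chi''(s)\,ds.\end{aligned}$$

**Strict inequality.** The relation $B(q)=1/(1-q)$ is equivalent to $(1-q)\chi'(q)=q/d$. It gives
$$\int_0^1\frac{\chi''}B=\frac1m\log\frac d{1-q}+\log\big(b(1-q)\big),\qquad\int_0^1s\alpha\chi''=b-\int_0^1B=b-1-\int_0^1\alpha\chi'.$$
Hence $U(0,1)=2\mathcal P(\mu)$. Differentiating $U$, and using Fubini's theorem for the second formula,
$$\partial_\lambda U(0,1)=\Gamma(u),\qquad\partial_tU(0,1)=-\int_0^u\alpha\chi''\,\Gamma\,ds.$$
For $u\in(0,1]\setminus\{q\}$, the first of these is nonzero unless $u=w$. If $u=w$, the second is nonzero, because $\Gamma$ has no zero in $(0,w)$. Thus $U$ takes values below $2\mathcal P(\mu)$ near $(0,1)$, and $F(u)<2\mathcal P(\mu)$. ∎
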